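# Mixed normality for Gibbs partitions from sums of independent variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koriyama proved that the quasi-maximum likelihood estimator of the discount parameter is asymptotically mixed normal, in the sense of stable convergence, for compactly supported mixtures of Ewens–Pitman partitions. We give a short, self-contained proof. Given the partition of the first few elements and the total number of blocks, the sizes of the later blocks form an i.i.d. sample reweighted by a bounded function of its sum. The weight does not affect the central limit theorem. The proof needs no martingale central limit theorem, no local limit theorem and no separate consistency argument. It applies to every Gibbs partition with positive finite $\alpha$-diversity.

## 1. The theorem

Fix $\alpha\in(0,1)$. Write $[n]=\{1,\dots,n\}$ and $(x)_j=x(x+1)\cdots(x+j-1)$. A *Gibbs partition* is a random partition of $\mathbb N$ whose restrictions $\Pi_n$ to $[n]$ satisfy

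$$
\mathbb P(\Pi_n=\{B_1,\dots,B_k\})=v_{n,k}\prod_{i=1}^k(1-\alpha)_{|B_i|-1}
\tag{1}
$$

for some weights $v_{n,k}\ge0$. It is an *Ewens–Pitman mixture* if, for some probability measure $\mu$ on $(-\alpha,\infty)$,

$$
v_{n,k}=\int\frac{\prod_{i=1}^{k-1}(\theta+i\alpha)}{(\theta+1)_{n-1}}\,\mu(d\theta).
$$

Let $K_n$ be the number of blocks of $\Pi_n$. For $n\ge2$, the *quasi-maximum likelihood estimator* $\hat\alpha_n$ is the maximizer over $[0,1]$ of the strictly concave function

$$
\ell_n(a)=(K_n-1)\log a+\sum_{B\in\Pi_n}\sum_{i=1}^{|B|-1}\log(i-a),
$$

extended to the endpoints by its limits.

The *Sibuya distribution* with parameter $a\in(0,1)$ is

$$
p_a(j)=\frac{a(1-a)_{j-1}}{j!}=\frac aj\prod_{i=1}^{j-1}\Bigl(1-\frac ai\Bigr)\le j^{-1-a},\qquad j\ge1.
\tag{2}
$$

By the binomial series, its generating function is $1-(1-z)^a$. Throughout, $Y,Y_1,Y_2,\dots$ are i.i.d. with law $p_\alpha$. The score and Fisher information of this family are

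$$
\psi_a(j)=\partial_a\log p_a(j)=\sum_{i=0}^{j-1}\frac1{a-i},\qquad I=\mathbb E\,\psi_\alpha(Y)^2 .
$$

Put $\mathcal F_n=\sigma(\Pi_n)$ and $\mathcal F_\infty=\sigma(\bigcup_n\mathcal F_n)$. Let $N$ be standard normal and independent of $\mathcal F_\infty$. We say that $V_n\to V$ *stably* if $V_n\to V$ in law under $\mathbb P(\,\cdot\mid A)$ for every $A\in\mathcal F_\infty$ of positive probability. This is the usual $\mathcal F_\infty$-stable convergence. The formulation with integrable test variables follows by approximating them with simple functions.

**Theorem.**

**(a)** *Suppose that a Gibbs partition satisfies*

$$
K_n/n^\alpha\to S\quad\text{a.s., for some random variable } S\in(0,\infty).
\tag{D}
$$

*Then, stably,*

$$
\sqrt{K_nI}\,(\hat\alpha_n-\alpha)\to N
\qquad\text{and}\qquad
\sqrt{n^\alpha I}\,(\hat\alpha_n-\alpha)\to N/\sqrt S .
$$

**(b)** *Every Ewens–Pitman mixture satisfies* (D).

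### Previous results

Koriyama, Matsuda and Komaki [7] proved these limits when $\mu$ is a point mass. Koriyama [6, Theorem 3.3 and Corollary 3.4] proved them when $\mu$ has compact support in $(-\alpha,\infty)$. This is the main theorem of [6], and the most general version I know of. That paper raises the question of general Gibbs weights and leaves unbounded $\mu$ open.

Both proofs import the almost sure limits of the proportions of blocks of each size from occupancy theory [10, Lemma 3.11]. They then establish consistency, find the limit of the predictable quadratic variation of the score, and apply a stable martingale central limit theorem. The proof in [6] also uses $L^2$ bounds on $K_n$, asymptotics of the Fisher information, and estimates for tilted mixing measures. One can shorten [6] by conditioning on $\theta$, but the whole fixed-$\theta$ argument of [7] is then still needed.

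Related central limit theorems are known for the block proportions in the Ewens–Pitman model. Bercu and Favaro [2] use multidimensional martingales. Maller and Shemehsavar [9] condition on $K_n$ and use i.i.d. representations with local limit theorems. For a point mass $\mu$, part (b) is classical [10, Theorem 3.8].

### What is new

Given $K_n$ alone, the block sizes are i.i.d. Sibuya variables conditioned to sum to exactly $n$. This is Kolchin's representation (see [10, Chapter 1]), and the exact constraint is what calls for local limit theorems.

To prove stable convergence, it is natural to condition also on an initial partition $\Pi_m$. Our observation is that this extra conditioning makes the problem easier. The blocks meeting $[m]$ absorb whatever the other blocks leave over. Once $m>1/(1-\alpha)$, the exact constraint is replaced by a weight that converges uniformly to a bounded continuous function. Ordinary weak convergence then suffices, and the weights $v_{n,k}$ cancel.

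The resulting Proposition 2 gives both the limit law of the score and the limit of its slope, so it replaces all the steps listed above. It also gives a stronger theorem. The measure $\mu$ is arbitrary, and part (a) covers the extreme Gibbs partitions of Gnedin and Pitman [3] with constant $S\in(0,\infty)$. These are singular with respect to every Ewens–Pitman mixture, under which $S$ has a density.

Several ingredients are known, and each is proved below where it is used:

- Formula (3) is a form of Proposition 1 of Lijoi, Prünster and Walker [8].
- Lemma 1 is an instance of the asymptotic independence of Gaussian and non-Gaussian stable sums; see Resnick and Greenwood [12].
- Checking stable convergence on initial segments goes back to Rényi [11]; see also [4].
- Inverting a monotone estimating equation is a classical device, used by Huber [5].

## 2. Proof

### 2.1 Two sums of independent variables

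In Sections 2.1 and 2.2, $\varphi:\mathbb N\to\mathbb R$ is any function with

$$
\varphi(j)=O(1+\log j),\qquad \mathbb E\,\varphi(Y)=0.
$$

By (2), $\varphi(Y)$ has moments of all orders. Put $\sigma^2=\mathbb E\,\varphi(Y)^2$.

**Lemma 1.** *Let $k=k_n$ be integers with $k/n^\alpha\to s\in(0,\infty)$, and put*

$$
Z_n=k^{-1/2}\sum_{i=1}^k\varphi(Y_i),\qquad T_n=\sum_{i=1}^kY_i .
$$

*Then $(Z_n,T_n/n)\to(\sigma N,T)$ in law, where $T\ge0$ is independent of $N$ and $\mathbb P(T<1)>0$.*

*Proof.* Fix $t\in\mathbb R$ and $\lambda\ge0$. Put $\xi=e^{\mathrm it\varphi(Y)/\sqrt k}-1$ and $\eta=e^{-\lambda Y/n}-1$. Taylor's formula and the generating function give

$$
k\,\mathbb E\xi\to-\sigma^2t^2/2,\qquad
k\,\mathbb E\eta=-k(1-e^{-\lambda/n})^\alpha\to-s\lambda^\alpha .
$$

Since $|\xi|\le|t\varphi(Y)|/\sqrt k$ and $-1\le\eta\le0$, Hölder's inequality gives

$$
|\mathbb E\,\xi\eta|\le(\mathbb E|\xi|^3)^{1/3}(\mathbb E|\eta|)^{2/3}=O(k^{-1/2}k^{-2/3})=o(1/k).
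$$

Therefore

$$
\mathbb E\,e^{\mathrm itZ_n-\lambda T_n/n}=(1+\mathbb E\xi+\mathbb E\eta+\mathbb E\,\xi\eta)^k\to e^{-\sigma^2t^2/2}\,e^{-s\lambda^\alpha}.
$$

Take $\lambda=0$ or $t=0$. The continuity theorems show that each coordinate converges in law, so the pair is tight. Every subsequential limit has the displayed Fourier–Laplace transform, and is therefore the product of the two marginal limits.

If $T\ge1$ a.s., then $e^{-s\lambda^\alpha}\le e^{-\lambda}$ for all $\lambda$, which fails for large $\lambda$. ∎

### 2.2 Sums over blocks

Write $\Sigma_n(\varphi)=\sum_{B\in\Pi_n}\varphi(|B|)$.

**Proposition 2.** *Under* (1) *and* (D), $K_n^{-1/2}\,\Sigma_n(\varphi)\to\sigma N$ *stably.*

*Proof.* Fix $m>1/(1-\alpha)$ and a partition $\rho$ of $[m]$ with $r$ blocks. Then

$$
b:=m-\alpha r\ge m(1-\alpha)>1.
$$

Let $k=k_n$ be as in Lemma 1, and suppose that the events $C_n=\{\Pi_m=\rho,\ K_n=r+k\}$ have positive probability. Call a block of $\Pi_n$ *old* if it meets $[m]$, and *new* otherwise.

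*The conditional law.* Given $C_n$, list the $k$ new blocks in uniformly random order. Let $y_1,\dots,y_k\ge1$ satisfy $L:=n-m-\sum_i y_i\ge0$. The probability that the new blocks have these sizes is proportional to

$$
\frac{(n-m)!}{L!\,y_1!\cdots y_k!}\;(b)_L\prod_{i=1}^k(1-\alpha)_{y_i-1}.
\tag{3}
$$

Indeed, the multinomial coefficient counts the choices of the new blocks. Insert the other $L$ elements into the old blocks one at a time. Inserting an element into a block of size $j$ multiplies the product in (1) by $j-\alpha$. Summed over the old blocks, these factors give $b$ for the first element, $b+1$ for the second, and so on. This accounts for $(b)_L$. The remaining factors, including $v_{n,r+k}$, do not depend on the $y_i$.

Put $c_L=\Gamma(b+L)/L!$ for $L\ge0$, and $c_L=0$ for $L<0$. Then (3) is proportional to $c_L\prod_i p_\alpha(y_i)$. So the new block sizes have the law of $(Y_1,\dots,Y_k)$ reweighted by $W_n/\mathbb EW_n$, where

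$$
W_n=n^{1-b}\,c_{n-m-T_n}.
$$

*The conditional limit.* Since $c_L\sim L^{b-1}$ and $b>1$, we have $\max_{0\le L\le n}|c_L-L^{b-1}|=o(n^{b-1})$. The function $w(x)=\max(1-x,0)^{b-1}$ is bounded and uniformly continuous on $[0,\infty)$. Hence

$$
W_n=w(T_n/n)+o(1),
$$

uniformly in the value of $T_n$. The $r$ old blocks contribute only $O(\log n)=o(\sqrt k)$ to $\Sigma_n(\varphi)$. Lemma 1 now gives $\mathbb E\,w(T)>0$ and

$$
\mathbb E\bigl[e^{\mathrm it\Sigma_n(\varphi)/\sqrt k}\mid C_n\bigr]
=\frac{\mathbb E[e^{\mathrm itZ_n}W_n]}{\mathbb EW_n}+o(1)
\to\frac{\mathbb E[e^{\mathrm it\sigma N}w(T)]}{\mathbb E\,w(T)}
=e^{-\sigma^2t^2/2}.
$$

On $C_n$ we have $K_n=r+k\sim k$. So the law of $V_n:=K_n^{-1/2}\Sigma_n(\varphi)$ given $C_n$ converges to that of $\sigma N$.

*Removing the conditioning.* By (D), for almost every $\omega$ the above applies with $\rho=\Pi_m(\omega)$, $k_n=K_n(\omega)-K_m(\omega)$ and $s=S(\omega)$. Thus

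$$
\mathbb E[e^{\mathrm itV_n}\mid\Pi_m,K_n]\to e^{-\sigma^2t^2/2}\quad\text{a.s.}
$$

By bounded convergence,

$$
\mathbb E[\mathbf 1_Ae^{\mathrm itV_n}]\to\mathbb P(A)\,e^{-\sigma^2t^2/2}
$$

for every $A\in\mathcal F_m$. Here $m$ can be arbitrarily large, and the indicator of any $A\in\mathcal F_\infty$ is an $L^1$ limit of indicators of events in $\bigcup_m\mathcal F_m$. The limit therefore holds for all $A\in\mathcal F_\infty$. ∎

### 2.3 Proof of part (a)

For $a$ in a compact subinterval of $(0,1)$, we have $\psi_a(j)=O(1+\log j)$, and the first two $a$-derivatives of $\psi_a(j)$ are bounded uniformly in $j$. Put

$$
g(j)=-\partial_a\psi_a(j)\big|_{a=\alpha}=\sum_{i=0}^{j-1}(\alpha-i)^{-2}.
$$

These bounds and (2) allow us to differentiate $\sum_jp_a(j)=1$ twice term by term. This gives $\mathbb E\,\psi_\alpha(Y)=0$ and $I=\mathbb E\,g(Y)\in(0,\infty)$. Proposition 2, applied to $\psi_\alpha$ and to $g-I$, yields

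$$
K_n^{-1/2}\Sigma_n(\psi_\alpha)\to\sqrt I\,N\ \text{ stably},\qquad
K_n^{-1}\Sigma_n(g)\to I\ \text{ in probability}.
\tag{4}
$$

Fix $x\in\mathbb R$ and put $a_n=\alpha+x/\sqrt{K_n}$. With probability tending to one, $a_n\in[\alpha/2,(1+\alpha)/2]$. Since $\ell_n'(a)=\Sigma_n(\psi_a)-1/a$, Taylor's formula gives, on that event,

$$
K_n^{-1/2}\ell_n'(a_n)=K_n^{-1/2}\Sigma_n(\psi_\alpha)-x\,K_n^{-1}\Sigma_n(g)+O(K_n^{-1/2}).
\tag{5}
$$

By strict concavity, for $a\in(0,1)$ we have $\hat\alpha_n\le a$ if and only if $\ell_n'(a)\le0$. This remains true when $\hat\alpha_n$ is $0$ or $1$. So for $A\in\mathcal F_\infty$ of positive probability, (4) and (5) give

$$
\mathbb P\bigl(\sqrt{K_n}(\hat\alpha_n-\alpha)\le x\mid A\bigr)\to\mathbb P(\sqrt I\,N-xI\le0)=\mathbb P(N/\sqrt I\le x).
$$

That is, $U_n:=\sqrt{K_nI}\,(\hat\alpha_n-\alpha)\to N$ stably.

Applying this to the events $A\cap\{S\le y\}$ shows that $(U_n,S)\to(N,S)$ in law under $\mathbb P(\,\cdot\mid A)$. By (D), Slutsky's lemma and the continuous mapping theorem,

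$$
\sqrt{n^\alpha I}\,(\hat\alpha_n-\alpha)=U_n\big/\sqrt{K_n/n^\alpha}\to N/\sqrt S
$$

in law under $\mathbb P(\,\cdot\mid A)$. ∎

### 2.4 Proof of part (b)

This follows from [10, Theorem 3.8], but a direct proof is short. The first martingale below is the one used in [1].

The law of the mixture is the $\mu$-average of the laws with fixed $\theta$, so we may fix $\theta>-\alpha$. Put $R_n=K_n+\theta/\alpha>0$ and $\varepsilon_n=\alpha/(n+\theta)$. Given $\mathcal F_n$, the next element starts a new block with probability $v_{n+1,K_n+1}/v_{n,K_n}=\varepsilon_nR_n$. Hence

$$
\mathbb E[R_{n+1}\mid\mathcal F_n]=(1+\varepsilon_n)R_n,\qquad
\mathbb E\Bigl[\frac1{R_{n+1}-1}\Bigm|\mathcal F_n\Bigr]=\frac{1-\varepsilon_n}{R_n-1},
$$

the second identity holding on $\{K_n\ge2\}$, where $R_n>1$. So for each $m\ge2$,

$$
\frac{R_n}{\prod_{i=m}^{n-1}(1+\varepsilon_i)}
\qquad\text{and}\qquad
\frac{\mathbf 1\{K_m\ge2\}}{(R_n-1)\prod_{i=m}^{n-1}(1-\varepsilon_i)},\qquad n\ge m,
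$$

are nonnegative martingales, the second being read as $0$ on $\{K_m=1\}$. Both converge a.s. to finite limits.

The two products are asymptotic to positive multiples of $n^\alpha$ and $n^{-\alpha}$. Thus $K_n/n^\alpha$ has a finite limit, and on $\{K_m\ge2\}$ so does its reciprocal. Finally,

$$
\mathbb P(K_m=1)=\prod_{i=1}^{m-1}\Bigl(1-\frac{\alpha+\theta}{i+\theta}\Bigr)\to0\qquad(m\to\infty).
$$

This proves (D) and completes the proof of the theorem. ∎

## 3. A consequence: the predictive limit laws

The two predictive limit laws of [6, Theorems 4.2 and 4.3] also follow, with compact support weakened to a finite mean. The separate moment estimates of [6] are neither used nor reproved here.

Let $\mathbf p$ be the conditional law, given $\Pi_n=\{B_1,\dots,B_{K_n}\}$, of the block receiving the element $n+1$. Coordinate $0$ stands for a new block. Put

$$
\mathbf q(a)=n^{-1}\bigl(aK_n,\ |B_1|-a,\ \dots,\ |B_{K_n}|-a\bigr),\qquad
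\hat{\mathbf p}=\mathbf q(\hat\alpha_n),\qquad \mathbf q=\mathbf q(\alpha).
$$

**Corollary.** *Consider an Ewens–Pitman mixture with $\int|\theta|\,\mu(d\theta)<\infty$. Let $f:[0,\infty)\to\mathbb R$ be convex and twice differentiable at $1$, with $f(1)=0$. Then, stably,*

$$
\frac{n^{1-\alpha/2}}2\sum_i|\hat{\mathbf p}_i-\mathbf p_i|\to\sqrt{S/I}\,|N|,
\qquad
n\sum_i\mathbf p_i\,f(\hat{\mathbf p}_i/\mathbf p_i)\to\frac{\alpha f''(1)}2N^2 .
$$

*Proof.* Let $\Theta\sim\mu$ be the mixing variable and let $\mathbf e=(1,0,\dots,0)$. Given $\Theta$ and $\Pi_n$, the predictive law is $(n\mathbf q+\Theta\mathbf e)/(n+\Theta)$. With $h=\hat\alpha_n-\alpha$, we therefore have

$$
\mathbf p-\mathbf q=\delta_n(\mathbf e-\mathbf q),\qquad
\hat{\mathbf p}-\mathbf q=\frac hn(K_n,-1,\dots,-1),
$$

where $\delta_n=\mathbb E[\Theta/(n+\Theta)\mid\mathcal F_n]$ and $\mathbb E|\delta_n|\le\mathbb E|\Theta|/(n-\alpha)$. Hence

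$$
\tfrac12\sum_i|\hat{\mathbf p}_i-\mathbf p_i|=K_n|h|/n+O_p(1/n),
$$

and the theorem gives the first limit.

The same formulas show that $\mathbf p_i/\mathbf q_i$ and $\hat{\mathbf p}_i/\mathbf q_i$ tend to $1$ in probability, uniformly in $i$. Put $\|\mathbf x\|^2=\sum_i\mathbf x_i^2/\mathbf q_i$. When $f$ is expanded at $1$ the linear terms cancel, so

$$
\sum_i\mathbf p_i\,f(\hat{\mathbf p}_i/\mathbf p_i)=\bigl(\tfrac12f''(1)+o_p(1)\bigr)\|\hat{\mathbf p}-\mathbf p\|^2 .
$$

Now $n\|\mathbf p-\mathbf q\|^2\le n^2\delta_n^2/(\alpha K_n)\to0$ in probability, while

$$
n\|\hat{\mathbf p}-\mathbf q\|^2=K_nh^2\Bigl(\frac1\alpha+\frac1{K_n}\sum_{B\in\Pi_n}\frac1{|B|-\alpha}\Bigr).
$$

By Proposition 2, the bracket tends in probability to $\alpha^{-1}+\mathbb E[(Y-\alpha)^{-1}]$. This equals $\alpha I$. Indeed, $\mathbb P(Y>i)=p_\alpha(i)(i-\alpha)/\alpha$ for $i\ge1$, so

$$
I=\mathbb E\,g(Y)=\sum_{i\ge0}\frac{\mathbb P(Y>i)}{(i-\alpha)^2}=\frac1{\alpha^2}+\frac1\alpha\,\mathbb E\frac1{Y-\alpha}.
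$$

Since $K_nh^2\to N^2/I$ stably, the second limit follows. ∎
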